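# Group reduction of bounded cosine functions on abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haase proved that every bounded cosine function on $\mathbb R$ acting on a UMD space is the even part of a bounded group. We determine all locally compact abelian groups $G$ for which this holds: they are exactly those for which $\overline{2G}/\overline{4G}$ is finite. If this quotient has rank $r$ and the cosine function is bounded by $M$, our bound on $L^p$ is of order $M^2(1+r)^{|1/p-1/2|}$. The exponent of $r$ is optimal. For representations in the closed algebra generated by the cosine function, the exponent of $M$ is optimal too, and we find the exact Banach space condition required by each group.

## 1. Results

Banach spaces are complex, and "LCA" means locally compact abelian. A *cosine function* on an abelian topological group $G$ is a strongly continuous map $C:G\to\mathcal L(X)$ with
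$$C(0)=I,\qquad C(g+h)+C(g-h)=2C(g)C(h).$$
It is even and its values commute. A *reduction* of $C$ is a strongly continuous representation $U$ of $G$ on $X$ with
$$C(g)=\tfrac12\big(U(g)+U(-g)\big).$$
We call $U$ *intrinsic* if every $U(g)$ lies in the strongly closed linear span of $C(G)$. We write $\|U\|_\infty=\sup_g\|U(g)\|$.

### Previous results

- For $G=\mathbb R$ and $X$ a UMD space, Haase [H] proved that every bounded cosine function has a bounded reduction, following work of Fattorini [F] and Cioranescu–Keyantuo [CK]. The reduction is generated by $i(-A)^{1/2}$, where $A$ generates $C$. His proof gives $\|U\|_\infty\le c_X\|C\|_\infty^2$.
- For $G=\mathbb Z$ and $X$ a UMD space, Chojnacki [C3] proved that a bounded reduction exists.
- On Hilbert spaces, bounded reductions exist for general LCA groups; see Chojnacki [C1] and Stetkær [S]. Representations of bounded cosine functions on general groups are also studied in [C2].

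To my knowledge, no reduction theorem on UMD spaces was known for general groups.

### New results

The group $\overline{2G}/\overline{4G}$ is a vector space over $\mathbb F_2$. Put
$$r(G)=\dim_{\mathbb F_2}\overline{2G}/\overline{4G}\in\{0,1,2,\dots,\infty\}.$$

**Theorem 1.** *Let $G$ be an LCA group with $r=r(G)<\infty$. Let $X$ be a UMD space of type $p$ and cotype $q$. Every cosine function $C:G\to\mathcal L(X)$ with $\|C\|_\infty\le M$ has an intrinsic reduction with*
$$\|U\|_\infty\le c(X,p,q)\,M^2\,(1+r)^{1/p-1/q}.$$
*The constant is independent of $G$. For $r=0$ it depends only on the UMD constant of $X$. The same holds for every abelian topological group for which $r:=\dim_{\mathbb F_2}2G/4G$ is finite.*

Every space has type $1$ and cotype $\infty$, so all UMD spaces are covered. We have $r=0$ for all connected LCA groups, all divisible groups, and all torsion groups without elements of order $4$. In particular, the bound for $\mathbb R^d$ is independent of $d$. By contrast, $r(\mathbb Z^d)=d$.

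**Theorem 2.** *Let $G$ be an LCA group and $1<p<\infty$.*

*(a) For each integer $1\le n\le r(G)$ there is a cosine function on $G$, acting on a finite-dimensional $\ell^p$-space, with $\|C\|_\infty=1$, all of whose reductions satisfy $\|U\|_\infty\ge\frac14n^{|1/p-1/2|}$.*

*(b) If $r(G)=\infty$ and $p\ne2$, there is a cosine function on $G$, acting on $L^p(0,1)$, with $\|C\|_\infty=1$ and no bounded reduction.*

Thus **every bounded cosine function on $G$ acting on a UMD space has a bounded reduction if and only if $r(G)<\infty$.** Since $L^p$ has type $\min(p,2)$ and cotype $\max(p,2)$, the power of $r$ in Theorem 1 is optimal for $L^p$-spaces.

**Theorem 3.** *Let $G$ be an LCA group and $E\neq0$ a Banach space. Consider the property that every bounded cosine function on $G$ acting on $L^2(0,1;E)$ has a bounded intrinsic reduction.*

1. *If $2G$ is finite, it holds for every $E$.*
2. *If $2G$ is infinite and $r(G)<\infty$, it holds if and only if $E$ is UMD.*
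3. *If $r(G)=\infty$, it holds if and only if $E$ is isomorphic to a Hilbert space.*

I claim no novelty for the elementary case 1 or for sufficiency in case 3.

**Theorem 4.** *Let $G$ be an LCA group with $2G$ infinite, and let $M>1$. There is a cosine function on $G$, acting on a finite-dimensional Hilbert space, with $\|C\|_\infty\le M$, all of whose intrinsic reductions satisfy $\|U\|_\infty\ge(M-1)^2/27$. For $G=\mathbb R$ this applies to the group generated by $i(-A)^{1/2}$.*

So the quadratic dependence on $M$ in Haase's estimate is optimal. The two exponents in Theorem 1 are shown to be optimal separately, not jointly.

Haase's formulation follows from the case $G=\mathbb R$ of Theorem 1. If $iB$ generates $U$, then $A=-B^2$. The Stone theorem for UMD spaces [BGM] splits $X$ into invariant subspaces $X_\pm$ on which $\pm B$ is sectorial of angle $0$. Reversing time on $X_-$ gives a bounded group generated by $i(-A)^{1/2}$.

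## 2. Standard facts

**Banach spaces** (see [HNVW]). The UMD constant $\beta$ of $X$ is the least constant such that $\|\sum\epsilon_kd_k\|_{L^2}\le\beta\|\sum d_k\|_{L^2}$ for all signs $\epsilon_k$ and all finite $X$-valued martingale difference sequences. It suffices to test dyadic martingales. UMD spaces are reflexive, and $L^2(0,1;E)$ is UMD if $E$ is. We define type and cotype using second moments.

If $E$ and $E^*$ have Gaussian type $2$, then $E$ has type $2$ and cotype $2$. By Kwapień's theorem it is then isomorphic to a Hilbert space.

**The discrete Hilbert transform.** Let $u(e^{i\vartheta})=\operatorname{sgn}\sin\vartheta$. Its Fourier coefficients are $a_k=2/(\pi ik)$ for odd $k$ and $a_k=0$ for even $k$. If $X$ is UMD, convolution with $(1/k)_{k\ne0}$ is bounded on $\ell^2(\mathbb Z;X)$, with a bound depending only on $\beta$ [BGM]. By modulation, the same holds for convolution with $(a_k)$. Denote the norm of the latter by $\kappa$.

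**Transference** [CW]. If $W$ is invertible on a Banach space $Z$, $\sup_{k\in\mathbb Z}\|W^k\|\le L$, and $b\in\ell^1(\mathbb Z)$, then
$$\Big\|\sum_kb_kW^k\Big\|\le L^2\,\|f\mapsto b*f\|_{\mathcal L(\ell^2(\mathbb Z;Z))}.$$

**The mean ergodic theorem.** Let $\tau$ be a bounded representation of an abelian group on a reflexive space $Y$, and let $H$ be a subgroup. Then
$$Y=\operatorname{Fix}(H)\oplus\overline{\operatorname{span}}\{(\tau_h-I)y:h\in H,\ y\in Y\}.$$
The projection $P_H$ onto the first summand is the strong limit of the averages of $\tau$ along any Følner net of finite subsets of $H$.

It follows that $P_HP_{H'}=P_{H+H'}$, and that $P_{H_i}\to P_H$ strongly when $H$ is the increasing union of the $H_i$. If $\tau$ is strongly continuous, then $P_H=P_{\overline H}$. If $\tau$ is isometric, then $\|P_H\|\le1$.

## 3. Proof of Theorem 1

### 3.1. A dilation

Let $\mathfrak m$ be an invariant mean on $\ell^\infty(G)$. Let $\mathcal Y$ be the Hausdorff completion of $\ell^\infty(G;X)$ for the seminorm $(\mathfrak m_t\|f(t)\|^2)^{1/2}$. The translations $\tau_gf=f(\cdot+g)$ act isometrically on $\mathcal Y$. Put
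$$c_g=\tfrac12(\tau_g+\tau_{-g}),\qquad s_g=\tfrac12(\tau_g-\tau_{-g}),\qquad Jx=C(\cdot)x.$$
The cosine equation says that $c_gJ=JC(g)$. Let $Y$ be the closed span of the vectors $\tau_gJx$.

A scalar matrix acting on a finite weighted $\ell^2$-sum of copies of $Y$ has norm at most its norm on the corresponding sum of copies of $X$. To see this, apply the inequality in $X$ for each $t$ and take the mean. Hence the bounds $\beta$ and $\kappa$ remain valid for $Y$. The same argument, together with Minkowski's inequality, transfers the type and cotype constants. In particular, $Y$ is reflexive.

**Lemma 5.** *We have $(3M)^{-1}\|x\|\le\|Jx\|\le M\|x\|$, and $\tau$ is strongly continuous on $Y$.*

*Proof.* The upper bound is clear. For the lower bound we use, as in [H], the identity $2C(t)^2=I+C(2t)$.

Define $Qx=\mathfrak m_sC(2s)x$ weakly, using the reflexivity of $X$. Then
$$QC(t)=\tfrac12\mathfrak m_s\big(C(2s+t)+C(2s-t)\big).$$
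Thus $\|QC(t)\|\le M$ and $QC(2t)=Q$, whence $Q^2=Q$. Therefore
$$\mathfrak m_t\big[(2I-Q)C(t)\,C(t)x\big]=\tfrac12(2I-Q)(I+Q)x=x.$$
This gives $\|x\|\le3M\,\mathfrak m_t\|C(t)x\|\le3M\|Jx\|$.

For an isometry $W$, the identity
$$n(W-I)=(W^n-I)-\sum_{k=0}^{n-1}(W^k-I)(W-I)$$
yields the Landau-type inequality
$$\|(W-I)y\|\le\tfrac2n\|y\|+\tfrac{n-1}2\|(W-I)^2y\|.$$
Now $(\tau_g-I)^2Jx=2\tau_gJ(C(g)-I)x\to0$ as $g\to0$. Since $n$ is arbitrary, $\tau_gJx\to Jx$. Strong continuity on $Y$ follows. ∎

Let $\mathcal E$ and $\mathcal O$ be the strongly closed spans in $\mathcal L(Y)$ of the $c_g$ and of the $s_g$, respectively. Multiplication is separately strongly continuous. Hence all these operators commute, and
$$\mathcal E\mathcal E\subset\mathcal E,\qquad\mathcal E\mathcal O\subset\mathcal O,\qquad\mathcal O\mathcal O\subset\mathcal E.$$
The reflection of a Følner net is a Følner net, so every $P_H$ lies in $\mathcal E$.

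**Lemma 6.** *Suppose $\Sigma\in\mathcal O$ and $\Sigma^2=I-P_{2G}$. Then $C$ has an intrinsic reduction with $\|U\|_\infty\le3M^2(1+\|\Sigma\|)$.*

*Proof.* Put $V(g)=c_g+\Sigma s_g\in\mathcal E$. Since $s_g=\frac12\tau_{-g}(\tau_{2g}-I)$, we have $P_{2G}s_g=0$. Hence
$$V(g)V(h)=(c_gc_h+s_gs_h)+\Sigma(s_gc_h+c_gs_h)=V(g+h).$$
So $V$ is a strongly continuous representation with even part $c_g$.

The subspace $JX$ is closed and invariant under $\mathcal E$. Define $U(g)=J^{-1}V(g)J$. The relation $c_gJ=JC(g)$ shows that $U$ is an intrinsic reduction, and Lemma 5 gives the bound. ∎

It remains to construct $\Sigma$.

### 3.2. The sign of one operator

**Lemma 7.** *Let $W$ be invertible on a closed subspace $Z\subset Y$, with $\sup_{k\in\mathbb Z}\|W^k\|\le L$. Then*
$$u(W):=\lim_{\rho\uparrow1}\sum_k\rho^{|k|}a_kW^k$$
*exists strongly and $\|u(W)\|\le L^2\kappa$. Its square is the projection onto $\overline{\operatorname{ran}}(I-W^2)$ along $\ker(I-W^2)$.*

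*Proof.* Write $u_\rho(z)=\sum\rho^{|k|}a_kz^k$. Its coefficient sequence is an average of modulations of $(a_k)$, with respect to the Poisson kernel. Transference gives $\|u_\rho(W)\|\le L^2\kappa$. On $\ker(I-W^2)$ we have $W^k=W^{-k}$, so $u_\rho(W)=0$ there.

The derivative of $x\mapsto\rho^x/x$ has modulus at most $x^{-2}$ for $x>0$. Thus the coefficients of $(1-z^2)u_\rho$ are $O(k^{-2})$, uniformly in $\rho$. By dominated convergence, $(1-z^2)u_\rho$ tends to $v=(1-z^2)u$ in the Wiener algebra.

So $u_\rho(W)$ converges on $\operatorname{ran}(I-W^2)$, and hence on $Z$ by the mean ergodic theorem. Moreover, $u(W)(I-W^2)=v(W)$. Since $v^2=(1-z^2)^2$, the operator $u(W)^2$ is the identity on the range of $(I-W^2)^2$. This range is dense in $\overline{\operatorname{ran}}(I-W^2)$. ∎

Put $S_g=u(\tau_g)$, and write $\langle\cdot\rangle$ for the generated subgroup. Then
$$S_g\in\mathcal O,\qquad\|S_g\|\le\kappa,\qquad S_g^2=I-P_{\langle2g\rangle}.\tag{1}$$

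### 3.3. Signs along a chain of subgroups

The next proof uses McConnell's decoupling inequality [Mc], with the short argument of Montgomery-Smith [MS]. Chen and Hong [CH] recently used this inequality for a related purpose on Vilenkin groups.

**Lemma 8.** *Let $H_0\subset\dots\subset H_n$ be subgroups of $G$. Let $y_k\in\operatorname{ran}(P_{H_{k-1}}-P_{H_k})$ and $y=\sum_{k=1}^ny_k$. For all signs $\epsilon_k$ and all $g_k\in H_k$:*

*(a) $\|\sum\epsilon_ky_k\|\le\beta\|y\|$;*

*(b) $\|\sum\tau_{g_k}y_k\|\le\beta^2\|y\|$;*

*(c) $\|\sum S_{g_k}y_k\|\le\beta^4\kappa\|y\|$.*

*Proof.* Fix $\delta>0$. Since $P_{H_k}y_k=0$, there are finite nonempty sets $I_k\subset H_k$ with $|(I_k+g_k)\setminus I_k|\le\delta|I_k|$ such that
$$z_k=|I_k|^{-1}\sum_{t\in I_k}\tau_ty_k$$
has norm at most $\delta$. Choose a permutation $\phi_k$ of $I_k$ with $\phi_k(t)=t+g_k$ whenever $t+g_k\in I_k$.

Let the $t_k$ be independent and uniform on $I_k$, and put $T_k=\sum_{j>k}t_j$. Define
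$$d_k=\tau_{T_k}(\tau_{t_k}y_k-z_k),\qquad e_k=\tau_{T_k}(\tau_{\phi_k(t_k)}y_k-z_k).$$
Both are martingale difference sequences in the order $k=n,\dots,1$. Since $H_{k-1}$ fixes $y_k$,
$$\|d_k-\tau_{T_0}y_k\|_{L^2}\le\delta,\qquad\|e_k-\tau_{T_0}\tau_{g_k}y_k\|_{L^2}\le\delta+2\sqrt\delta\,\|y_k\|.\tag{2}$$
As $\tau_{T_0}$ is an isometry, (a) follows from the UMD inequality by letting $\delta\to0$.

Let $(t_k')$ be an independent copy of $(t_k)$. Define $d_k'$ and $e_k'$ by replacing $t_k$ with $t_k'$ while keeping $T_k$. For $k=n,\dots,1$, reveal first the unordered pair $\{t_k,t_k'\}$ and then its order. For this filtration, the terms $(d_k+d_k')/2$ and $(d_k-d_k')/2$ are successive martingale differences. Changing the signs of the terms of the second kind interchanges $\sum d_k$ and $\sum d_k'$. The same holds for $e_k$ and $e_k'$.

The sums $\sum d_k'$ and $\sum e_k'$ have the same law. Hence
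$$\Big\|\sum e_k\Big\|_{L^2}\le\beta\Big\|\sum e_k'\Big\|_{L^2}=\beta\Big\|\sum d_k'\Big\|_{L^2}\le\beta^2\Big\|\sum d_k\Big\|_{L^2}.$$
Together with (2), this proves (b).

For (c), define $W$ on $\operatorname{ran}(P_{H_0}-P_{H_n})$ by $W\sum y_k=\sum\tau_{g_k}y_k$. Applying (b) to the elements $jg_k$ gives $\|W^j\|\le\beta^2$ for all $j\in\mathbb Z$. Since $u(W)\sum y_k=\sum S_{g_k}y_k$, Lemma 7 finishes the proof. ∎

### 3.4. Using the rank

**Lemma 9.** *Under either hypothesis of Theorem 1, there are $g_1,\dots,g_r\in G$ and a dense subgroup $D$ of $\overline{2G}$ such that $D=2D+F$, where $F=\langle2g_1,\dots,2g_r\rangle$.*

*Proof.* If $r=\dim 2G/4G$, lift a basis and take $D=2G$.

In the LCA case put $H=\overline{2G}$. The quotient $H/\overline{4G}$ is finite and discrete, so $2G$ maps onto it. Choose the $g_j$ with $H=F+\overline{4G}$. Then $2H+F$ is dense in $H$.

Let $D$ be the set of initial terms $h_0$ of sequences $(h_k)$ in $H$ with $2h_{k+1}-h_k\in F$ for all $k$. This is a subgroup containing $F$, and $D=2D+F$.

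To prove density, let $V_0\subset H$ be compact with nonempty interior in $H$. Since $2H+F$ is dense, we can recursively choose $f_k\in F$ and compact sets $V_{k+1}\subset H$ with nonempty interior such that $2V_{k+1}+f_k\subset V_k$. An inverse limit of nonempty compact Hausdorff spaces is nonempty. Hence $D$ meets $V_0$. ∎

### 3.5. Construction of $\Sigma$

*The finite part.* Put $F_j=\langle2g_1,\dots,2g_j\rangle$, with $F_0=\{0\}$, and
$$\Pi_j=P_{F_{j-1}}-P_{F_j}=P_{F_{j-1}}(I-P_{\langle2g_j\rangle}),\qquad\Sigma'=\sum_{j=1}^rS_{g_j}\Pi_j.$$
By (1), $\Sigma'\in\mathcal O$ and $\Sigma'^2=I-P_F$. If $r=0$, then $\Sigma'=0$.

Otherwise, let $\theta_1$ and $\theta_2$ be the type and cotype constants. Lemma 8(a), used twice, and Hölder's inequality give
$$\begin{aligned}\|\Sigma'y\|&\le\beta\theta_1\kappa\Big(\sum_j\|\Pi_jy\|^p\Big)^{1/p}\\&\le\beta\theta_1\kappa\,r^{1/p-1/q}\Big(\sum_j\|\Pi_jy\|^q\Big)^{1/q}\le2\beta^2\kappa\theta_1\theta_2\,r^{1/p-1/q}\|y\|.\end{aligned}$$

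*The remaining part.* Well-order $D$, and order $\Lambda=D\times\mathbb N_0$ lexicographically. For $\alpha=(d,k)$ write $\alpha+1=(d,k+1)$, and define the parity of $\alpha$ to be that of $k$. Since $D=2D+F$, we can choose $h_\alpha\in D$ with
$$h_{(d,0)}=d,\qquad2h_{\alpha+1}-h_\alpha\in F.$$
Put
$$A_\alpha=F+\langle h_\gamma:\gamma<\alpha\rangle,\qquad\Delta_\alpha=P_{A_\alpha}-P_{A_{\alpha+1}}.$$
The $\Delta_\alpha$ are mutually annihilating projections. Since $A_{\alpha+1}=A_\alpha+\langle2h_{\alpha+1}\rangle$, (1) gives
$$S_{h_{\alpha+1}}^2\Delta_\alpha=\Delta_\alpha.\tag{3}$$

The ranges of the $\Delta_\alpha$ span a dense subspace of $\operatorname{ran}(P_F-P_D)$. Indeed, by transfinite induction, $(P_F-P_{A_\alpha})y$ lies in their closed span for every $\alpha$. At limit steps, and finally for $D=\bigcup A_\alpha$, use the strong convergence of ergodic projections along increasing unions.

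For finite $\Omega=\{\alpha_1<\dots<\alpha_n\}\subset\Lambda$, put
$$\Delta_\Omega=\sum_{\alpha\in\Omega}\Delta_\alpha,\qquad\Sigma_\Omega=\sum_{\alpha\in\Omega}S_{h_{\alpha+1}}\Delta_\alpha.$$
Apply Lemma 8(a) to the chain $A_{\alpha_1}\subset A_{\alpha_1+1}\subset A_{\alpha_2}\subset\cdots$. A subsum is the average of two signed sums, so $\|\Delta_\Omega\|\le2\beta$.

Suppose all $\alpha_k$ have the same parity. Then $\alpha_{k-1}+2\le\alpha_k$. Take $H_0=F$ and $H_k=A_{\alpha_k+2}$. We have
$$h_{\alpha_k+1}\in H_k,\qquad\operatorname{ran}\Delta_{\alpha_k}\subset\operatorname{ran}(P_{H_{k-1}}-P_{H_k}).$$
Lemma 8(c) therefore gives $\|\Sigma_\Omega\|\le\beta^4\kappa\|\Delta_\Omega\|\le2\beta^5\kappa$. Splitting by parity, we obtain $\|\Sigma_\Omega\|\le4\beta^5\kappa$ for every finite $\Omega$.

The net $(\Sigma_\Omega)$ vanishes on $\ker(P_F-P_D)$ and is eventually constant on each $\operatorname{ran}\Delta_\alpha$. Hence it converges strongly to some $\Sigma''\in\mathcal O$. By (3), $\Sigma''^2=P_F-P_D$. Also $\Sigma'\Sigma''=0$, because $\Sigma'P_F=0$.

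Thus $\Sigma=\Sigma'+\Sigma''$ satisfies $\Sigma^2=I-P_D=I-P_{2G}$. Lemma 6 gives
$$\|U\|_\infty\le3M^2\big(1+4\beta^5\kappa+2\beta^2\kappa\theta_1\theta_2\,r^{1/p-1/q}\big),$$
where the last term is absent if $r=0$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1. From reductions to multipliers

Let $\Gamma$ be the dual group of $G$, and put $\Gamma[k]=\{\chi:\chi^k=1\}$. The real characters are those in $\Gamma[2]$. By duality,
$$\Gamma/\Gamma[2]\cong(\overline{2G})^\wedge,\qquad\Gamma[4]/\Gamma[2]\cong(\overline{2G}/\overline{4G})^\wedge.\tag{4}$$
A *sign function* on a character group is a function $\sigma$ that vanishes on real characters, takes the values $\pm1$ elsewhere, and satisfies $\sigma(\bar\chi)=-\sigma(\chi)$. Let $T_\sigma$ be the corresponding Fourier multiplier.

We will use the following observation. Suppose that, on a nonzero subspace, $C(g)$ acts as $\operatorname{Re}\chi(g)$ and a reduction acts by scalars $\psi(g)$. Then $\psi+1/\psi=\chi+\bar\chi$. Distinct homomorphisms into $\mathbb C^\times$ are linearly independent, so
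$$\psi\in\{\chi,\bar\chi\}.\tag{5}$$
An intrinsic reduction acts by scalars on every joint eigenspace of $C$.

Let $\Gamma_0\subset\Gamma$ be a finite or countable subgroup, regarded as discrete, and let $K$ be its compact metrizable dual. The natural homomorphism $\iota:G\to K$ is continuous with dense range. We now use $\tau_k,c_k,s_k$ for the translations on $K$ and their even and odd parts.

On the even functions in $L^p(K;E)$, define the *test cosine function* $C(g)=c_{\iota(g)}$. It satisfies $\|C\|_\infty=1$. Its space is $L^p(K/\{\pm\};E)$, which is isometric to $L^p(0,1;E)$ when $K$ is infinite.

**Lemma 10.** *Let $U$ be a reduction of the test cosine function with $\|U\|_\infty\le L$. Assume that $E=\mathbb C$ or that $U$ is intrinsic. Then there is a sign function $\sigma$ on $\Gamma_0$ with $\|T_\sigma\|_{\mathcal L(L^p(K;E))}\le4L$.*

*Proof.* The spaces $(\operatorname{Re}\chi)\otimes E$ are the joint eigenspaces of $C$. Under either assumption, $U$ acts on them by scalars. For $E=\mathbb C$ this is because they are one-dimensional and $U$ commutes with $C$.

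For each nonreal pair $\{\chi,\bar\chi\}$, put $\sigma=1$ on the member selected by (5) and $\sigma=-1$ on the other. Then
$$T_\sigma s_{\iota(g)}=\tfrac12\big(U(g)-U(-g)\big)$$
on even trigonometric polynomials. Since $\iota(G)$ is dense, $T_\sigma s_k$ has norm at most $L$ on these polynomials for every $k\in K$.

For an arbitrary trigonometric polynomial $f$, the function $f_h(t)=f(h+t)+f(h-t)$ is even. Put $\varphi=T_\sigma s_kf$. The operator $T_\sigma s_k$ commutes with translations and with reflection, so $\|\varphi_h\|_p\le2L\|f\|_p$. All frequencies of $\varphi$ are nonreal, hence
$$\int_K\varphi_{x-t}(t)\,dt=\varphi(x)+\int_K\varphi(x-2t)\,dt=\varphi(x).$$
By Jensen's inequality,
$$\|\varphi\|_p^p\le\int_K\|\varphi_h\|_p^p\,dh\le(2L\|f\|_p)^p.$$
Finally, $\int_K(\operatorname{Im}\chi)^2=\frac12$ for nonreal $\chi$. Thus $T_\sigma f=-2\int_Ks_kT_\sigma s_kf\,dk$, and the bound follows. ∎

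### 4.2. The obstruction on $\mathbb Z_4^n$

Here $\mathbb Z_k$ denotes the cyclic group of order $k$. The letters $\gamma$ denote independent standard complex Gaussian variables.

**Proposition 11.** *Let $K=\mathbb Z_4^n$, let $\sigma$ be any sign function on its dual, and put $T=T_\sigma$.*

*(a) For $1<p<\infty$, we have $\|T\|_{\mathcal L(L^p(K))}\ge n^{|1/p-1/2|}$.*

*(b) For any Banach space $E$ and $x_1,\dots,x_n\in E$,*
$$\mathbb E\Big\|\sum_j\gamma_jx_j\Big\|^2\le2\,\|T\|_{\mathcal L(L^2(K;E))}^2\sum_j\|x_j\|^2.$$

*Proof.* Let $H=2K\cong\mathbb F_2^n$. This is also the kernel of doubling. For a nontrivial character $\eta$ of $H$, let $f_\eta$ equal $\eta$ on $H$ and $0$ elsewhere. This function is even and has only nonreal frequencies.

Therefore $k_\eta=Tf_\eta$ is odd and $\|k_\eta\|_2=\|f_\eta\|_2$. Also $k_\eta(t+h)=\eta(h)k_\eta(t)$ for $h\in H$. It follows that
$$\nu_\eta(2t):=|k_\eta(t)|^2$$
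defines a probability vector on $H$. Since $-t=t+2t$, we have
$$-k_\eta(t)=\eta(2t)k_\eta(t).$$
Hence $\nu_\eta$ vanishes on $\ker\eta$.

Let $\nu=\sum_\eta\rho_\eta\nu_\eta$ be the convex combination of least Euclidean norm. Any $n-1$ points of $H$ lie in the kernel of some nontrivial character. Choose such an $\eta$ for $n-1$ points at which $\nu$ is largest. At all other points, $\nu\le1/n$. By minimality,
$$\sum_h\nu(h)^2\le\sum_h\nu(h)\nu_\eta(h)\le\frac1n.\tag{6}$$

Consider the random function $f=\sum_\eta\sqrt{\rho_\eta}\,\gamma_\eta f_\eta$. It vanishes off $H$ and is standard Gaussian at each point of $H$. The variable $Tf(t)$ is complex Gaussian with variance $\nu(2t)$.

(a) For $p\le2$, Jensen's inequality and (6) give
$$\frac{\mathbb E\|Tf\|_p^p}{\mathbb E\|f\|_p^p}=\sum_h\nu(h)^{p/2}\ge\Big(\sum_h\nu(h)^2\Big)^{p/2-1}\ge n^{1-p/2}.$$
The case $p>2$ follows by duality, since the transpose of $T$ is $-T$.

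(b) Let $w$ run through representatives of $K/H$. Take independent copies $f^{(w)}$ of $f$ and, independently of these, independent uniform labels $j(w)\in\{1,\dots,n\}$. Put
$$\Phi(t)=\sum_wf^{(w)}(t-w)\,x_{j(w)}.$$
For every $t$ we have $\mathbb E\|\Phi(t)\|^2=\frac1n\sum_j\|x_j\|^2$. Given the labels, $T\Phi(t)$ has the law of $\sum_j\sqrt{V_j}\,\gamma_jx_j$, where
$$V_j=\sum_{w:\,j(w)=j}\nu(2t-2w).$$
Here $\mathbb EV_j=1/n$, and $\mathbb EV_j^2\le2/n^2$ by (6). Hölder's inequality yields
$$\mathbb E\sqrt{V_j}\ge(\mathbb EV_j)^{3/2}(\mathbb EV_j^2)^{-1/2}\ge(2n)^{-1/2}.$$
The left side does not depend on $j$. Jensen's inequality in the labels now gives
$$\mathbb E\|T\Phi(t)\|^2\ge\frac1{2n}\,\mathbb E\Big\|\sum_j\gamma_jx_j\Big\|^2.$$
Averaging over $t$ proves (b). ∎

*Proof of Theorem 2.* By (4), choose $\chi_1,\dots,\chi_n\in\Gamma[4]$ independent modulo $\Gamma[2]$. They generate a copy of $\mathbb Z_4^n$. Indeed, $\prod\chi_j^{m_j}=1$ first forces all $m_j$ to be even. Then $\prod\chi_j^{m_j/2}\in\Gamma[2]$, so all $m_j/2$ are even.

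Lemma 10 with $E=\mathbb C$ and Proposition 11(a) prove (a).

If $r(G)=\infty$, take $\Gamma_0\cong\bigoplus_{\mathbb N}\mathbb Z_4$. A bounded reduction of the test cosine function would give a bounded multiplier $T_\sigma$. Restricting it to frequencies in $\mathbb Z_4^n$ contradicts Proposition 11(a) for large $n$. This proves (b). ∎

## 5. Proof of Theorem 3

**Case 1.** Here $G$ is a torsion group, so it has a finite subgroup $G_1$ with $2G_1=2G$. Let $\Sigma\in\mathbb C[G_1]\subset\mathbb C[G]$ have a sign function as its Fourier transform. Then $\Sigma$ is odd and $\Sigma^2=1-P$, where $P$ is the uniform measure on $2G$.

Interpret $c_g$ and $s_g$ in the group algebra. The computation in Lemma 6 shows that $V(g)=c_g+\Sigma s_g$ is a homomorphism into the even elements of $\mathbb C[G]$. The linear extension of $C$ is multiplicative on even elements. Applying it gives the bounded intrinsic reduction
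$$U(g)=C(g)+\tfrac12\sum_{h\in G_1}\Sigma(h)\big(C(h+g)-C(h-g)\big).$$

**Case 3.** Suppose the property holds. Take $\Gamma_0\cong\bigoplus_{\mathbb N}\mathbb Z_4$ in Lemma 10. The resulting sign multipliers on $L^2(\mathbb Z_4^n;E)$ are uniformly bounded. By transposition, they are also uniformly bounded on $L^2(\mathbb Z_4^n;E^*)$. Proposition 11(b) shows that $E$ and $E^*$ have Gaussian type $2$. Hence $E$ is isomorphic to a Hilbert space.

Conversely, after renorming we may assume that $X=L^2(0,1;E)$ is a Hilbert space. Then so is the space $Y$ of §3.1, whose construction did not use the rank. Well-order $G$ and put
$$\Delta_g=P_{\langle2h:\,h<g\rangle}(I-P_{\langle2g\rangle}).$$
These are mutually orthogonal projections with sum $I-P_{2G}$. By (1), Lemma 6 applies to the orthogonal sum $\Sigma=\sum_gS_g\Delta_g$.

**Case 2.** Sufficiency follows from Theorem 1.

For necessity we must extract the UMD property from an arbitrary sign multiplier. Ramsey theory reduces this to the situation in Bourgain's argument for the Hilbert transform [B]. We use two theorems.

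- **Deuber [D].** Given $n$ and $P$, there is $N$ with the following property. For every two-colouring of $\{1,\dots,N\}$ there are $x_1,\dots,x_n$ such that all numbers $x_k+\sum_{j<k}\lambda_jx_j$, with $1\le k\le n$ and integers $|\lambda_j|\le P$, lie in $\{1,\dots,N\}$ and have the same colour.
- **Graham–Leeb–Rothschild [GLR].** Given $n$ and a prime $\ell$, there is $N$ such that every two-colouring of the one-dimensional subspaces of $\mathbb F_\ell^N$ is constant on those of some $n$-dimensional subspace.

Either $\Gamma$ has unbounded exponent, or it contains $\bigoplus_{\mathbb N}\mathbb Z_\ell$ for an odd prime $\ell$. Indeed, by Prüfer's theorem, a group of bounded exponent is a direct sum of cyclic groups of prime power order. By (4), infinitely many summands have order greater than $2$, while only finitely many have order divisible by $4$.

In the first case, choose a countable subgroup $\Gamma_0$ of unbounded exponent and put $\mathbb A=\mathbb T$. In the second, take $\Gamma_0=\bigoplus_{\mathbb N}\mathbb Z_\ell$ and let $\mathbb A$ be the group of $\ell$-th roots of unity. Lemma 10 provides a sign function $\sigma$ with $L:=\|T_\sigma\|_{\mathcal L(L^2(K;E))}<\infty$.

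*Step 1: regularising $\sigma$.* For all $n$ and $P$ we find $\psi_1,\dots,\psi_n\in\Gamma_0$ and a sign $\epsilon$ with
$$\sigma\Big(\psi_k\prod_{j<k}\psi_j^{\lambda_j}\Big)=\epsilon\qquad(1\le k\le n,\ |\lambda_j|\le P).\tag{7}$$
Moreover, the law of $\psi=(\psi_1,\dots,\psi_n):K\to\mathbb A^n$ will converge weakly to Haar measure as $P\to\infty$.

In the first case, take $N$ from Deuber's theorem and $\chi\in\Gamma_0$ of order greater than $2nPN$, possibly infinite. Colour $x$ by $\sigma(\chi^x)$, and put $\psi_k=\chi^{x_k}$. This gives (7).

Suppose $|\lambda_j|\le P$ for all $j$ and the last nonzero $\lambda_j$ is positive. Then $1\le\sum\lambda_jx_j\le nPN$, so $\prod\psi_j^{\lambda_j}\ne1$. Weak convergence follows from Weyl's criterion.

In the second case, colour a one-dimensional subspace by $\sigma(v)$, where $v$ is its vector with last nonzero coordinate equal to $1$. In a monochromatic $n$-dimensional subspace, choose a basis whose last nonzero coordinates equal $1$ and occur in strictly increasing positions. This basis satisfies (7), and its law is exactly Haar measure.

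*Step 2: a martingale inequality.* Let $v_k(z_1,\dots,z_{k-1})$ be $E$-valued trigonometric polynomials on $\mathbb A^n$, and put
$$\Phi=\sum_k(\operatorname{Re}z_k)v_k,\qquad\Psi=\sum_k(\operatorname{Im}z_k)v_k.$$
For large $P$, (7) and the oddness of $\sigma$ give
$$T_\sigma(\Phi\circ\psi)=i\epsilon\,\Psi\circ\psi,\qquad T_\sigma(\Psi\circ\psi)=-i\epsilon\,\Phi\circ\psi.$$
Letting $P\to\infty$, we get $\|\Phi\|_2\le L\|\Psi\|_2$ and $\|\Psi\|_2\le L\|\Phi\|_2$. By density, these inequalities hold for all square-integrable $v_k(z_1,\dots,z_{k-1})$.

Suppose the $v_k$ depend only on the variables $\xi_j=\operatorname{Re}z_j$. Conjugating individual coordinates shows that $\|\Psi\|_2$ is unchanged when the $v_k$ are multiplied by signs. Thus
$$\Big\|\sum_k\epsilon_k\xi_kv_k(\xi_1,\dots,\xi_{k-1})\Big\|_2\le L^2\Big\|\sum_k\xi_kv_k(\xi_1,\dots,\xi_{k-1})\Big\|_2.\tag{8}$$

*Step 3: dyadic martingales.* The $\xi_j$ are independent and identically distributed in $[-1,1]$, with mean $0$ and variance $\frac12$. Define
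$$R_0=0,\qquad R_l=R_{l-1}+(1-|R_{l-1}|)\xi_l.$$
This martingale stays in $[-1,1]$. By orthogonality of its increments, $\sum_l\mathbb E(1-|R_l|)^2\le2$. It therefore converges almost surely and in $L^2$ to a symmetric $\pm1$-valued variable.

Given functions $w_k:\{\pm1\}^{k-1}\to E$, $1\le k\le n$, extend them continuously to the corresponding cubes. Build independent copies $R_l^{(1)},\dots,R_l^{(n)}$ from consecutive blocks of $l$ variables $\xi_j$. Apply (8), with signs constant on each block, to
$$\sum_kR_l^{(k)}\,w_k\big(R_l^{(1)},\dots,R_l^{(k-1)}\big).$$
Letting $l\to\infty$ gives the UMD inequality for dyadic martingales with constant $L^2$. Hence $E$ is UMD. ∎

## 6. Proof of Theorem 4

Put $t=(M-1)/3$. Choose $m\ge2$ so large that
$$w:=\sum_{1\le j\ne k\le m}\frac1{|j-k|}\ge2\pi tm.$$
By (4), we can choose $2^m$ characters that are distinct modulo $\Gamma[2]$. We construct one cosine function for each ordered $m$-tuple $(\psi_1,\dots,\psi_m)$ of distinct chosen characters. The function $C$ will be their orthogonal direct sum.

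For $j\ne k$, the character $\psi_{jk}=\psi_j\bar\psi_k$ is nonreal. So $(\operatorname{Im}\psi_{jk})^2$ has invariant mean $\frac12$, and there is $h\in G$ with
$$\frac1w\sum_{j\ne k}\frac{(\operatorname{Im}\psi_{jk}(h))^2}{|j-k|}\ge\frac13.\tag{9}$$
Put
$$b_{jk}=\frac{\operatorname{Im}\psi_{jk}(h)}{w(j-k)}.$$
Let $\mathcal H$ be the $\ell^2$-space over the ordered pairs $j\ne k$. Since $\sum|b_{jk}|\le1$, its unit ball contains vectors $\xi,\eta$ with $\xi_{jk}\bar\eta_{jk}=b_{jk}$. Let $D_g=\operatorname{diag}(\operatorname{Re}\psi_{jk}(g))$.

Hilbert's inequality $\big|\sum_{j\ne k}z_j\bar z_k/(j-k)\big|\le\pi\sum|z_j|^2$ gives
$$|\langle D_g\xi,\eta\rangle|=\frac1{2w}\Big|\operatorname{Im}\sum_{j\ne k}\frac{\psi_{jk}(h+g)+\psi_{jk}(h-g)}{j-k}\Big|\le\frac{\pi m}w\le\frac1{2t}.\tag{10}$$

Define $\mathsf A:\mathbb C\oplus\mathcal H\oplus\mathbb C\to\mathcal H$ and $\mathsf B:\mathcal H\to\mathbb C\oplus\mathcal H\oplus\mathbb C$ by
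$$\mathsf A(\lambda,v,\mu)=v+t\mu\xi,\qquad\mathsf Bv=(t\langle v,\eta\rangle,v,0).$$
Since $\mathsf A\mathsf B=I$, the affine map $D\mapsto I+\mathsf B(D-I)\mathsf A$ is unital and multiplicative. Therefore
$$g\longmapsto I+\mathsf B(D_g-I)\mathsf A=\begin{pmatrix}1&t\eta^*(D_g-I)&t^2\langle(D_g-I)\xi,\eta\rangle\\0&D_g&t(D_g-I)\xi\\0&0&1\end{pmatrix}$$
is a cosine function. Its diagonal has norm at most $1$, and its first superdiagonal has norm at most $2t$. By (10), applied at $g$ and at $0$, its corner has modulus at most $t$. So the direct sum satisfies $\|C\|_\infty\le1+3t=M$.

Each summand equals $\ker\mathsf A\oplus\operatorname{ran}\mathsf B$. The cosine function is the identity on $\ker\mathsf A$. It acts as $\operatorname{Re}\psi_{jk}$ on $\mathsf Be_{jk}$, where the $e_{jk}$ are the unit vectors of $\mathcal H$.

Let $U$ be a reduction that acts by scalars on each joint eigenspace of $C$. This includes all intrinsic reductions and, for $G=\mathbb R$, the group generated by $i(-A)^{1/2}$. For distinct chosen characters $\chi,\chi'$, draw an arrow $\chi\to\chi'$ if $U$ acts as $\chi\bar\chi'$ on the joint eigenspace for $\operatorname{Re}(\chi\bar\chi')$. By (5), this defines a tournament.

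A tournament on $2^m$ vertices contains a transitive subtournament on $m$ vertices: repeatedly choose a vertex and pass to the larger of its in- and out-neighbourhoods. Hence there is a tuple with $\psi_j\to\psi_k$ whenever $j>k$. On the corresponding summand,
$$\tfrac12\big(U(h)-U(-h)\big)=\mathsf B\,\operatorname{diag}\big(i\operatorname{sgn}(j-k)\operatorname{Im}\psi_{jk}(h)\big)\,\mathsf A.$$
By (9), the corner entry has modulus at least $t^2/3$. Thus $\|U\|_\infty\ge(M-1)^2/27$. ∎
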